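\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{sta}{Statement}[thm]
\newtheorem{cas}{Case}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{{\rm\theenumi}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Petersen's Theorem for Hyperfinite Graphings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petersen proved that every finite bridgeless cubic graph has a perfect matching. In a graphing one asks for a perfect matching that is also measurable. Bowen, Kun and Sabok found such matchings in all bipartite hyperfinite graphings that are regular of odd degree, and left the nonbipartite case open. We prove that, for odd $r$, a hyperfinite $r$-regular graphing has a measurable perfect matching whenever at least $r$ edges leave each finite set of odd size. In particular, Petersen's theorem holds for hyperfinite graphings. For every even $r\ge4$ the statement fails, even for one-ended $r$-edge-connected graphings.
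\end{abstract}

\section{Introduction}

Our graphs have bounded degree and may be infinite. Multiple edges are allowed and loops are not. For a set $X$ of vertices, $E(X)$ is the set of edges with both ends in $X$, and the \emph{cut} $\partial(X)$ is the set of edges with just one end in $X$. A finite set is \emph{odd} if its size is odd. A \emph{vector} is a real function $f$ on the edges, and $f(F)$ is its sum over a finite set $F$ of edges. We identify a set of edges with its indicator vector. A family of sets is \emph{laminar} if any two of its members are nested or disjoint.

A \emph{graphing} is a Borel graph $G$ on a standard probability space $(V,\mu)$ such that $\mu$ is preserved by every partial Borel bijection of $V$ that keeps each vertex in its component. An object is \emph{measurable} if it is Borel after the removal of a null union of components. We discard such null sets without comment. For a measurable vector $f$, let
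\[
\|f\|:=\int_V\ \sum_{e\in\partial(v)}|f(e)|\,d\mu(v).
\]

The graphing is \emph{hyperfinite} if there are successively coarser measurable partitions $\cK_1,\cK_2,\dots$ of $V$ into finite subsets of components, called \emph{tiles}, such that every finite subset of a component lies in a tile of some $\cK_n$. A measurable subgraph on a set of positive measure, with the normalized measure, is again a hyperfinite graphing.

We need a few standard facts, for which we refer to \cite{KM04,CM16}. Choices among finitely many alternatives attached to a finite set of vertices can always be made measurably, and we use this freely.

\begin{pro}\label{pro:basic}
Let $\mathcal F$ be a measurable family of subsets of components of a graphing.
\begin{enumerate}
\item\label{b:colour} If its members are finite, then $\mathcal F$ is the union of countably many measurable subfamilies, each consisting of pairwise disjoint sets.
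\item\label{b:average} If its members are finite and pairwise disjoint, then replacing a bounded measurable function by its average on each member does not change its integral.
\item\label{b:select} If its members are infinite and pairwise disjoint, and a nonempty finite subset of each can be chosen measurably, then $\bigcup\mathcal F$ is null. \qed
\end{enumerate}
\end{pro}

\begin{thm}[Adams \cite{Ada90}; Tim\'ar \cite{Tim19}; Conley, Gaboriau, Marks and Tucker-Drob \cite{CGMT}]\label{thm:ends}
Almost every component of a hyperfinite graphing has at most two ends. The one-ended components have measurable one-ended spanning trees. \qed
\end{thm}

\begin{cor}\label{cor:tree}
The components of a hyperfinite graphing have measurable spanning trees all of whose fundamental cuts are finite.
\end{cor}
\begin{proof}
Only the two-ended components need an argument. Choose maximal forests in the tiles of $\cK_1,\cK_2,\dots$, each extending the earlier ones. Their union is a spanning tree of each component. It has exactly two ends, by Theorem~\ref{thm:ends}. Suppose that the deletion of a tree edge leaves two infinite trees, on $X$ and $X'$. Both are one-ended. Let $\partial(Y)$ be a finite cut of the component with two infinite sides. Each of $X$ and $X'$ lies, up to finitely many vertices, on one side of this cut. So $X$ differs from one of the sides by a finite set, and $\partial(X)$ is finite.
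\end{proof}

An \emph{Edmonds vector} is a nonnegative vector $x$ such that $x(\partial(v))=1$ for each vertex $v$ and $x(\partial(S))\ge1$ for each odd set $S$. It suffices to check the inequality for sets contained in one component.

\begin{thm}[Edmonds \cite{Edm65}]\label{thm:edmonds}
A nonnegative vector $x$ on a finite graph is a convex combination of matchings if $x(\partial(v))\le1$ for each vertex $v$ and $x(E(S))\le(|S|-1)/2$ for each odd set $S$. \qed
\end{thm}

A \emph{random perfect matching} $M$ of a graphing is a measurable assignment, to each component, of a probability measure on the perfect matchings of that component. Its expectation $\Ex M$ is a measurable Edmonds vector. The converse holds in the hyperfinite case.

\begin{cor}\label{cor:random}
Every measurable Edmonds vector $x$ of a hyperfinite graphing is the expectation of a random perfect matching.
\end{cor}
\begin{proof}
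As $2x(E(S))=|S|-x(\partial(S))$, Theorem~\ref{thm:edmonds} applies to each tile of $\cK_n$. Choosing matchings independently in the tiles, we get a law $\nu^n$ on the matchings of each component, under which every edge $e$ inside a tile has probability $x(e)$. Such a law is described by countably many bounded measurable functions of $v$, namely the probabilities of the possible patterns in the balls around $v$. By weak compactness in $L^2$ and Mazur's lemma, there are convex combinations of the $\nu^n$, with indices tending to infinity, for which all these functions converge almost everywhere. The limit is a random matching with expectation $x$. It is almost surely perfect, because $x(\partial(v))=1$.
\end{proof}

\subsection{Weightings and tight sets}

Let $r$ be a positive integer. An \emph{$r$-weighting} is an integer vector $w$ such that $w/r$ is an Edmonds vector. A sum of $r$ perfect matchings is an example. An \emph{$r$-graph} is a graph in which the all-ones vector is an $r$-weighting. Thus it is $r$-regular and at least $r$ edges leave each odd set. A bridgeless cubic graph is a $3$-graph, since an odd number of edges leaves each odd set. Every finite $r$-graph has a perfect matching, and for $r=3$ this is Petersen's theorem~\cite{Pet91}.

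An odd subset $S$ of a component is \emph{tight} for $w$ if $w(\partial(S))=r$. A random perfect matching with expectation $w/r$ almost surely has exactly one edge in the cut of a tight set. Contraction of laminar families of tight cuts is a basic tool for finite graphs, developed by Edmonds, Lov\'asz and Pulleyblank \cite{ELP82} and by Lov\'asz \cite{Lov87}.

\subsection{Measurable perfect matchings}

Laczkovich \cite{Lac88} constructed a $2$-regular hyperfinite graphing with no odd cycle and no measurable perfect matching. Conley and Kechris \cite{CK13} extended the example to every even degree. Kechris and Marks \cite[Problem~13.6]{KM} asked about measurable perfect matchings in cubic Borel graphs. Kun \cite{Kun21} showed that they need not exist: for each $r\ge3$ there is an acyclic $r$-regular graphing without one. His graphings are $r$-graphs, but they are not hyperfinite.

Bowen, Kun and Sabok \cite{BKS} proved that a regular bipartite hyperfinite graphing has a measurable perfect matching if it is one-ended or if its degree is odd. Here \emph{bipartite} only means that there is no odd cycle. Bowen, Conley and Weilacher \cite{BCW} extended the result on odd degree to $k$-factors, to noninvariant measures and to Baire category. We use it in the following form.

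\begin{thm}[{\cite[Theorem~1.3]{BKS}, \cite[Lemma~2.3]{BCW}}]\label{thm:bip}
Let $r$ be odd. A bipartite hyperfinite graphing with a measurable $r$-weighting has a measurable perfect matching. \qed
\end{thm}

The nonbipartite case is left for future work in \cite{BKS}. The general results known for it rely on expansion. Cs\'oka and Lippner \cite{CL17} treated nonamenable Cayley graphs, extending the bipartite theorem of Lyons and Nazarov \cite{LN11}, and Kastner and Lyons \cite{KL23} obtained Baire measurable matchings under an expansion hypothesis. To our knowledge the following basic question has remained open.

\begin{prob}\label{prob}
Does every hyperfinite bridgeless cubic graphing have a measurable perfect matching?
\end{prob}

We answer it affirmatively, by removing the bipartiteness hypothesis from Theorem~\ref{thm:bip}.

\begin{thm}[Main Theorem]\label{thm:main}
Let $r$ be odd. Every hyperfinite graphing with a measurable $r$-weighting has a measurable perfect matching.
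\end{thm}

Tutte's reduction of factors to matchings \cite{Tut54} then gives regular factors of every degree.

\begin{cor}
Let $r$ be odd and let $1\le k<r$. Every hyperfinite graphing that is an $r$-graph has a measurable $k$-regular spanning subgraph.
\end{cor}
\begin{proof}
Replace each vertex $v$ by a complete bipartite graph with $k$ \emph{inner} and $r$ \emph{outer} vertices, and attach the $r$ edges of $\partial(v)$ to distinct outer vertices. The result is a hyperfinite graphing. For any perfect matching of it, the unused old edges form a $k$-factor. Give the new edges weight $1$ and the old edges weight $r-k$. It suffices to show that this vector $w$ is an $r$-weighting.

The weights at each vertex add up to $r$. Suppose that $w(\partial(S))<r$ for an odd set $S$. Then $S$ does not separate two inner vertices of the same $v$. Let $X$ be the set of those $v$ whose inner vertices lie in $S$. Call an outer vertex \emph{stray} if $S$ separates it from its inner neighbours. A stray vertex contributes $k$ to $w(\partial(S))$ and an old edge of $\partial(S)$ contributes $r-k$, so the two do not both occur.

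If no vertex is stray, then $|S|=(r+k)|X|$. Hence $X$ is odd and $w(\partial(S))=(r-k)|\partial(X)|\ge r$. If $\partial(S)$ has no old edge, then $|S|\equiv k|X|\pmod2$. Hence $X$ is odd, each edge of $\partial(X)$ has a stray end, and $w(\partial(S))\ge k|\partial(X)|\ge r$. Both alternatives give a contradiction.
\end{proof}

Kun's graphings show that the Main Theorem needs hyperfiniteness. It also needs $r$ to be odd, and, in contrast with the bipartite case, one-endedness is no substitute.

\begin{exa}\label{exa:even}
For every even $r\ge4$ there is a one-ended, $r$-regular, $r$-edge-connected hyperfinite graphing with no measurable perfect matching.

We first define finite graphs $B_n$, each with two dangling edges. The graph $B_0$ consists of two adjacent vertices, with a dangling edge at each. To form $B_{n+1}$, take two copies of $B_n$, numbered $i=0,1$. Add two $4$-cycles $a_ib_ic_id_i$, and attach the dangling edges of copy $i$ to $b_i$ and $d_i$. Then add vertices $u_0,u_1$, edges $c_0u_0$, $u_0a_1$, $c_1u_1$, and dangling edges at $a_0$ and $u_1$. Give multiplicity $1$ to $a_ib_i$ and $c_id_i$, multiplicity $r/2-1$ to $b_ic_i$ and $d_ia_i$, and multiplicity $r/2$ to every other edge.

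For each binary sequence $(\omega_n,\omega_{n+1},\dots)$, $n\ge0$, take a copy of $B_n$, and let it be copy number $\omega_n$ inside the $B_{n+1}$ named by $(\omega_{n+1},\dots)$. Give the sequences that start at index $n$ the coin-tossing measure multiplied by $2^{-n}$. Use this measure for each of the vertices added at stage $n$, and normalize. Deleting the first term preserves the measure on each half of a sequence space, so we obtain a graphing. The copies of the $B_n$ show that it is hyperfinite.

The deletion of a copy of $B_n$ leaves its component connected, so the graphing is one-ended. Each component is the union of $r/2$ edge-disjoint spanning double rays: one uses $a_ib_i$ and $c_id_i$ in every $4$-cycle, and the others use $b_ic_i$ and $d_ia_i$. Hence at least $r$ edges leave each nonempty finite set.

Now ignore multiplicities and consider a perfect matching. Each copy of $B_n$ has even order, so the matching uses both of its dangling edges or neither. Call this \emph{state} $1$ or $0$, respectively. The union of copy $i$ and its $4$-cycle has a state in the same sense. It equals the state of copy $i$, because the $4$-cycle has no chord. Thus copy $0$ has the state of the surrounding $B_{n+1}$, and the vertex $u_0$ forces copy $1$ to have the opposite state.

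It follows that the state of the $B_0$ named by $\omega$ changes whenever a single term of $\omega$ is changed. No measurable function behaves in this way, since it can be approximated in measure by functions of finitely many terms.
\end{exa}

The proof of the Main Theorem contracts a maximal laminar family of tight sets. If this yields a graphing without nontrivial tight sets, we round a fractional matching. There we borrow two ideas from \cite{BKS}: mixing with a fixed positive fractional matching, and spreading the errors over many scales. The new difficulty is that the tight sets may be nested infinitely often, so that the contraction never ends. Then we obtain an unordered set of $r$ perfect matchings in each component, and we merge them by passing to matchings that cross tight cuts more than once. The argument uses the invariance of the measure, and we make no claim about noninvariant measures or Baire category.

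Section~\ref{sec:ing} contains the lemmas, and Section~\ref{sec:pf} assembles them.

\section{Ingredients}\label{sec:ing}

There are four lemmas. The first two deal with infinitely nested tight sets, and the last two with graphings whose tight sets are singletons. The final paragraph of the first proof is Bogdanov's argument \cite{Bog17} on graphs whose perfect matchings are pairwise disjoint.

\begin{lem}\label{lem:three}
Let $e_1,e_2,e_3$ be distinct edges at a vertex $z$ of a finite graph, each contained in a perfect matching. Then there are perfect matchings $N_1,N_2,N_3$, with $e_a\in N_a$, which use three distinct edges at no more than three vertices other than $z$.
\end{lem}
\begin{proof}
Call a vertex a \emph{branch vertex} if the three matchings use distinct edges at it. Choose the matchings so as to minimize the number of branch vertices. Let $H$ be the component of $N_1\cup N_2\cup N_3$ that contains $z$. All branch vertices are in $H$, since elsewhere we could replace $N_2$ and $N_3$ by $N_1$.

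The other vertices of $H$ have degree two, so $H$ is a union of paths that join branch vertices. The edges of such a path lie alternately in one matching $N_a$ alone and in both of the others, and the first and last edges are of the former kind. Replace the path by a single edge of colour $a$. We obtain a connected cubic graph $K$ on the branch vertices, with a proper $3$-edge-colouring.

Every perfect matching $F$ of $K$ lifts to one of $H$. Suppose that $F$ is not a colour class, and let $a$ be the colour of its edge at $z$. Replace $N_a\cap E(H)$ by the lift of $F$. This creates no branch vertex, and the ends of any edge of $F$ of another colour cease to be branch vertices. By minimality, the colour classes are therefore the only perfect matchings of $K$.

In particular, the first two classes form a Hamilton cycle of $K$. Number the vertices along it. If an edge of the third class joins vertices of opposite parity, then it extends to a perfect matching by edges of the cycle. This matching must be the third class, so $|V(K)|=2$. Otherwise, take an edge of the third class that cuts off a shortest arc of the cycle. The arc has an interior vertex whose parity is opposite to that of its ends, and the edge of the third class at this vertex leaves the arc. The four ends of these two edges alternate in parity around the cycle. So the two edges extend to a perfect matching by edges of the cycle, and $|V(K)|=4$.
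\end{proof}

An \emph{$r$-system} in a graphing consists of two measurable objects: a laminar family $\cL$ of finite subsets of components, and an assignment to each component $C$ of an unordered set $\Phi(C)$ of $r$ perfect matchings of $C$. They must satisfy the following conditions:
\begin{itemize}
\item every finite subset of a component is contained in a member of $\cL$;
\item if $S\in\cL$ lies in $C$, then each member of $\Phi(C)$ has exactly one edge in $\partial(S)$, and these $r$ edges are distinct.
\end{itemize}
It need not be possible to choose one member of $\Phi(C)$ measurably.

\begin{lem}\label{lem:merge}
Let $r\ge3$ be odd and let $G$ be a graphing with an $r$-system. Then $V$ splits into measurable unions of components $V_1$ and $V_2$ such that
\begin{enumerate}
\item\label{m:smaller} on $V_1$, a proper subset of $\Phi(C)$ of odd size can be chosen measurably, and
\item\label{m:merge} on $V_2$, there is a measurable $r$-weighting whose edges of weight $r$ cover a set of measure at least $\frac12\,24^{1-r}\mu(V_2)$.
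\end{enumerate}
\end{lem}
\begin{proof}
We begin with a maximal inequality.

\begin{sta}\label{sta:max}
Let $Y\subseteq V$ be measurable and let $\theta>0$. The union of the sets $S\in\cL$ with $|S\cap Y|>\theta|S|$ has measure at most $\mu(Y)/\theta$.
\end{sta}
\begin{proof}
Among those sets that have at most $n$ vertices, the maximal ones are pairwise disjoint. Apply Proposition~\ref{pro:basic}\ref{b:average} to them and let $n\to\infty$.
\end{proof}

A \emph{revision} of a perfect matching $M$ of $C$ in a set $S$ is a perfect matching of $C$ that agrees with $M$ outside $E(S)$. Revisions in pairwise disjoint sets can be carried out simultaneously.

Let $M$ and $N$ be distinct members of $\Phi(C)$. A set $S\in\cL$ is an \emph{$(M,N,k)$-switch} if it contains pairwise disjoint sets $T_1,\dots,T_l\in\cL$ such that
\begin{itemize}
\item $|T_i|\ge k$ for all $i$ and $\sum_i|T_i|\ge|S|/12$, and
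\item some revision of $M$ in $S$ agrees with $N$ on all edges that meet $\bigcup_iT_i$.
\end{itemize}
Define a digraph $D(C)$ on $\Phi(C)$ by drawing an arc $M\to N$ if, for every $k$, every vertex of $C$ lies in an $(M,N,k)$-switch. The members of $\cL$ that contain a given vertex form a chain that exhausts $C$. So $M\to N$ as soon as one vertex lies in an $(M,N,k)$-switch for infinitely many $k$.

\begin{sta}\label{sta:triple}
For almost every $C$, any three vertices of $D(C)$ span an arc.
\end{sta}
\begin{proof}
Fix $k$ and $\varepsilon>0$. Let $\mathcal T$ consist of the maximal sets among the members of $\cL$ with size between $k$ and $b$. Choose $b$ so large that $\mu(\bigcup\mathcal T)\ge1-\varepsilon$. By Statement~\ref{sta:max}, for all $v$ outside a set of measure $4\varepsilon$, every member of $\cL$ containing $v$ has at least three quarters of its vertices in $\bigcup\mathcal T$. Take such a member $S$ with $|S|\ge12b$. Every member of $\mathcal T$ that meets $S$ is contained in $S$, and has at most $|S|/12$ vertices.

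Let $M_1,M_2,M_3\in\Phi(C)$ be distinct. In the graph formed by their union, contract each member of $\mathcal T$ inside $S$, and contract $V(C)-S$ to a vertex $z$. The $M_a$ induce perfect matchings of the resulting finite graph. Apply Lemma~\ref{lem:three} to their edges at $z$, obtaining $N_1,N_2,N_3$.

At all but at most three of the contracted sets $T\in\mathcal T$, the edges of $N_1,N_2,N_3$ are not distinct. The edges of $M_1,M_2,M_3$ at $T$ are distinct, so some $N_a$ uses at $T$ the edge of $M_{a'}$, where $a'\ne a$. These sets $T$ contain at least $(\frac34-\frac3{12})|S|=|S|/2$ vertices. Hence one of the six pairs $(a,a')$ accounts for at least $|S|/12$ vertices.

Extend $N_a$ outside $S$ by $M_a$. Extend it inside each contracted set $T$ by the matching whose edge it uses at $T$. This is a revision of $M_a$ in $S$, and it shows that $S$ is an $(M_a,M_{a'},k)$-switch.

As $\varepsilon$ is arbitrary, almost every vertex lies, for each $k$ and each triple, in such a switch. For a given vertex and triple, one pair $(a,a')$ occurs for infinitely many $k$.
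\end{proof}

A \emph{sink} of $D(C)$ is a strong component that no arc leaves. By Statement~\ref{sta:triple} there are at most two sinks. Let $V_1$ be the union of the components $C$ with two sinks. If exactly one of the two sinks has odd size, choose it. Otherwise choose the complement of their union, which has odd size because $r$ is odd. This proves \ref{m:smaller}.

Let $V_2$ be the union of the remaining components. We may assume that $V_2=V$. Some vertex of $D(C)$ is now reachable from all the others. So $\Phi(C)$ has an ordering, not necessarily measurable, in which every member but the first has an arc to an earlier one.

Let $\Psi\subseteq\Phi(C)$ and $0<\alpha\le1$. A set $S\in\cL$ is \emph{$(\Psi,\alpha)$-good} if the members of $\Psi$ have revisions in $S$ that all use the same edge at each of at least $\alpha|S|$ vertices of $S$. Call $\Psi$ \emph{$\alpha$-mergeable} if every vertex of $C$ lies in a $(\Psi,\alpha)$-good set. A singleton is $1$-mergeable.

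\begin{sta}\label{sta:add}
Fix $\alpha$. The following holds for almost every $C$. If $\Psi$ is $\alpha$-mergeable, $N\in\Psi$, $M\notin\Psi$ and $M\to N$, then $\Psi\cup\{M\}$ is $(\alpha/24)$-mergeable.
\end{sta}
\begin{proof}
Let $U_n$ be the set of vertices that lie, for every $\alpha$-mergeable $\Psi$ of their component, in a $(\Psi,\alpha)$-good set of size at most $n$. These sets are measurable and increase to $V$. Given $\varepsilon>0$, choose $n$ with $\mu(U_n)\ge1-\varepsilon$. By Statement~\ref{sta:max}, for all $v$ outside a set of measure $24\varepsilon$, every $S\in\cL$ containing $v$ satisfies $|S-U_n|\le|S|/24$.

For such a vertex $v$, take an $(M,N,n)$-switch $S$ containing $v$, with its sets $T_i$ and its revision $M'$ of $M$. At least $|S|/24$ vertices of $\bigcup_iT_i$ are in $U_n$. Each of them lies in a $(\Psi,\alpha)$-good set of size at most $n$. By laminarity, that set is contained in some $T_i$. Taking maximal ones, we find pairwise disjoint $(\Psi,\alpha)$-good sets $R_j\subseteq\bigcup_iT_i$ with $\sum_j|R_j|\ge|S|/24$.

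In each $R_j$, revise the members of $\Psi$ as in the definition of a good set. The matching $M'$ agrees with $N$ on all edges that meet $R_j$, so we may revise it there in the same way as $N$. The resulting matchings agree at $\alpha|S|/24$ or more vertices of $S$. Thus $S$ is $(\Psi\cup\{M\},\alpha/24)$-good. Since $\varepsilon$ is arbitrary, the statement follows.
\end{proof}

Applying Statement~\ref{sta:add} along the ordering of $\Phi(C)$, we see that $\Phi(C)$ is $\alpha$-mergeable for $\alpha:=24^{1-r}$. For large $n$, the maximal sets among the $(\Phi(C),\alpha)$-good sets of size at most $n$ cover measure at least $1/2$. In each of them, revise the $r$ matchings as in the definition of a good set, and let $w'$ be the sum of the revised matchings. Only the sum on each finite set has to be chosen, so $w'$ can be taken measurable. On every component it is a sum of $r$ perfect matchings. Its edges of weight $r$ cover measure at least $\alpha/2$. This proves \ref{m:merge}.
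\end{proof}

Suppose that we are given independent random perfect matchings of a hyperfinite graphing $G$. Give the vertices further independent labels, uniform in $[0,1]$. The pairs formed by a vertex and an outcome of all this randomness on its component are the vertices of a new graphing, whose components are copies of those of $G$. The tiles and spanning trees of $G$ lift to it. A \emph{random vector} $f$ is a measurable vector of this graphing, and its norm there is written $\Ex\|f\|$.

The next lemma turns one random matching approximately into another by finite changes. It allows negative entries, but spreads them out.

\begin{lem}\label{lem:patch}
Let $G$ be a hyperfinite graphing whose components are infinite and nonbipartite. Let $M$ and $N$ be independent random perfect matchings such that, almost surely, $M\sd N$ has an even number of edges in every finite cut. Let $\varepsilon>0$ and $k\ge1$. Then, for all large $n$, there are random integer vectors $z_1,\dots,z_k$, vanishing on the edges between distinct tiles of $\cK_n$, such that
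\begin{enumerate}
\item\label{p:kernel} $z_j(\partial(v))=0$ and $|z_j(e)|\le3$ for all $j$, $v$ and $e$,
\item\label{p:disjoint} for each edge $e$, there is at most one $j$ with $M(e)+z_j(e)<0$, and
\item\label{p:close} $\Ex\|M+z_j-N\|\le\varepsilon$ for all $j$.
\end{enumerate}
\end{lem}
\begin{proof}
We first treat a single vector.

\begin{sta}\label{sta:one}
The lemma holds for $k=1$.
\end{sta}
\begin{proof}
Let $L:=M\sd N$. Its nontrivial components are finite cycles and double rays. Take spanning trees as in Corollary~\ref{cor:tree}. Let $L_n$ be the sum modulo two of those fundamental cycles of nontree edges of $L$ that lie inside a tile of $\cK_n$. All degrees in $L_n$ are even, and each component of $L_n$ lies in a tile.

Moreover, $L_n$ converges to $L$ at every edge. This is clear for a nontree edge. A tree edge $e$ has a finite fundamental cut $D$, and for large $n$ it belongs to $L_n$ exactly when $|L\cap(D-e)|$ is odd. As $|L\cap D|$ is even, this happens exactly when $e\in L$.

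A \emph{lasso} at $v$ is an odd cycle together with a path, possibly trivial, from $v$ to the cycle that meets it only at its last vertex. Put $2,-2,\dots$ along the path and alternating values $\pm1$ around the cycle. With the right choice of sign on the cycle, this gives a vector $h_v$ such that $h_v(\partial(v))=2$ and $h_v(\partial(u))=0$ for $u\ne v$.

Call $v$ \emph{near} if it has a lasso within the ball of radius $\rho$ around it, and fix one such lasso. Choose $\rho$ so that the vertices that are not near have measure at most $\varepsilon/16$. Let $A$ be the set of near vertices whose label is the least in their ball of radius $2\rho$. The lassos at the vertices of $A$ are pairwise disjoint.

A double ray of $L$ that has a near vertex has infinitely many in both directions, by Proposition~\ref{pro:basic}\ref{b:select}. Each near vertex belongs to $A$ with probability bounded away from zero, and these events are independent for vertices at pairwise distance greater than $4\rho$. So almost surely the double ray has infinitely many vertices of $A$ in both directions. Call its subpaths between consecutive vertices of $A$ \emph{segments}. The finite cycles of $L$ also count as segments, without ends.

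A segment $Q$ is \emph{clean} for $n$ if $L_n$ agrees with $L$ on all edges that meet $Q$, and the lassos at the ends of $Q$ lie in the tile of $\cK_n$ that contains $Q$. Every segment is clean for all large $n$. We define a vector $\zeta_n$, initially zero, in three steps.

First, let $\zeta_n:=N-M$ on the clean segments.

Second, consider a component of $L_n$ that contains a clean segment with ends, and take an Euler tour of it. Each clean segment in the component is a subpath of the tour, because its vertices have degree two in $L_n$. The rest of the tour consists of trails. Let $\zeta_n$ take the values $1$ and $-1$ alternately along each trail.

Now $\zeta_n(\partial(v))=0$ unless $v$ is an end of one of these trails. Such a vertex is an end of a clean segment, belongs to $A$, and has $\zeta_n(\partial(v))\in\{0,2,-2\}$. Third, for each such $v$, subtract $\frac12\zeta_n(\partial(v))\,h_v$.

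The resulting vector satisfies \ref{p:kernel}, because the lassos are disjoint, and it vanishes between distinct tiles. For a fixed $v\in A$, the correction in the third step is absent for large $n$. Hence $\zeta_n(e)$ converges to $N(e)-M(e)$ for every edge $e$, except possibly on the double rays of $L$ that have no near vertex. By dominated convergence,
\[
\limsup_{n\to\infty}\ \Ex\|M+\zeta_n-N\|\le 4\cdot2\cdot\frac{\varepsilon}{16}<\varepsilon . \qedhere
\]
\end{proof}

Now choose vectors $y_1,\dots,y_k$ successively by Statement~\ref{sta:one}, for tilings with indices $n_1\le\dots\le n_k$, so that $\Ex\|M+y_j-N\|\le\varepsilon/2$. Let $Z_j$ be the set of ends of the edges on which $M+y_j\ne N$. Its measure is at most $\Ex\|M+y_j-N\|$, and we can make this as small as we wish after $n_{j-1}$ is fixed. Since tiles are finite, we may thus arrange, for $j\ge2$, that the tiles of $\cK_{n_{j-1}}$ that meet $Z_j$ have total measure at most $\varepsilon/(4k)$.

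Obtain $z_i$ from $y_i$ by setting it to zero on each tile of $\cK_{n_i}$ that meets $Z_j$ for some $j>i$. This preserves \ref{p:kernel}. It increases the error by at most twice the measure of those tiles, so \ref{p:close} holds. If $M(e)+z_j(e)<0$, then the ends of $e$ are in $Z_j$, and so $z_i(e)=0$ for every $i<j$. This gives \ref{p:disjoint}. Any $n\ge n_k$ will do.
\end{proof}

\begin{lem}\label{lem:strict}
Let $r$ be odd, and let $G$ be a hyperfinite graphing with infinite components. Suppose that $G$ has a positive measurable $r$-weighting $w$ whose only tight sets are the singletons. Then $G$ has a measurable perfect matching.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:bip}, we may assume that no component is bipartite. All degrees are at most $r$. Let $\tau:=w/r$ and $\gamma:=2/(r(r+2))$. If $S$ is an odd subset of a component and $|S|>1$, then $w(\partial(S))$ is odd, and hence at least $r+2$. Therefore, for all such $S$ and all edges $e$,
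\begin{equation}\label{eq:slack}
\tau(\partial(S))\ge1+\gamma\,|\partial(S)|\qquad\text{and}\qquad\tau(e)\ge\gamma .
\end{equation}

\begin{sta}\label{sta:halve}
Let $x$ be a measurable Edmonds vector and $F$ a measurable set of edges, with $\|x-F\|\le\varphi$, where $\varphi>0$. Then there are a measurable Edmonds vector $x'$ and a measurable set $F'$ of edges such that $\|x'-F'\|\le\varphi/2$ and $\|F'-F\|\le3\varphi$.
\end{sta}
\begin{proof}
Let $M_0$ be a random perfect matching with expectation $x$ (Corollary~\ref{cor:random}). As $F$ takes only the values $0$ and $1$, we have $\Ex\|M_0-F\|=\|x-F\|$.

For a finite cut $\partial(X)$ of a component, consider the parity of
\[
|M_0\cap\partial(X)|+w(\partial(X)).
\]
It is even if $X$ or its complement is finite, because $r$ is odd. Cuts with two infinite sides occur only in two-ended components. There any two of them differ by the cut of a finite set, so they all give the same parity. In each two-ended component, condition $M_0$ on the more probable value of this parity, choosing even in case of a tie. Let $M$ and $N$ be independent random perfect matchings with the resulting law. They satisfy the hypothesis of Lemma~\ref{lem:patch}, and $\Ex\|N-F\|\le2\varphi$.

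Choose $k$ so large that $\lambda:=6/(k\gamma)$ satisfies $\lambda\le1$ and $(3r+2)\lambda\le\varphi/4$. Apply Lemma~\ref{lem:patch} with $\varepsilon:=\varphi/24$. Take $n$ so large that the set of edges between distinct tiles of $\cK_n$ has norm at most $\varphi/26$.

We next replace $N$ by a measurable set. Let $K$ be a tile, let $m$ be a matching contained in $E(K)$, and let $X\subseteq E(K)$. A tuple $(z_1,\dots,z_k)$ of integer vectors on $E(K)$ is \emph{admissible} for $m$ if it satisfies \ref{p:kernel} and \ref{p:disjoint} of Lemma~\ref{lem:patch}, with $m$ in place of $M$. The zero tuple is admissible. Let $c(m,X)$ be the minimum, over the admissible tuples, of
\[
\sum_{e\in E(K)}\Bigl|\,m(e)+\frac1k\sum_{j}z_j(e)-X(e)\Bigr| .
\]
Write $M_K$, $N_K$, $F_K$ for the intersections of $M$, $N$, $F$ with $E(K)$. Choose $F'_K\subseteq E(K)$ to be a set $X$ that minimizes
\[
12\,\Ex\,c(M_K,X)+|X\sd F_K| .
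\]
As $M$ and $N$ are independent, this minimum is at most
\[
12\,\Ex\,c(M_K,N_K)+\Ex|N_K\sd F_K| .
\]
Let $F'$ be the union of the sets $F'_K$. In every tile, take a tuple that attains $c(M_K,F'_K)$, and let $z'_1,\dots,z'_k$ be the resulting random vectors on $G$. Let $Y:=M+z'_J$, where $J$ is uniform in $\{1,\dots,k\}$ and independent of $M$. The expectation $y:=\Ex Y$ is a measurable vector of $G$.

The vectors supplied by Lemma~\ref{lem:patch} are admissible in every tile, and so give an upper bound for $c(M_K,N_K)$. Averaging over the tiles and adding the contribution of the edges between them, we obtain
\[
12\,\|y-F'\|+\|F'-F\|\le12\,\varepsilon+2\varphi+13\cdot\frac{\varphi}{26}=3\varphi .
\]
Thus $\|F'-F\|\le3\varphi$ and $\|y-F'\|\le\varphi/4$.

Let $x':=(1-\lambda)y+\lambda\tau$. Then $\|x'-y\|\le(3r+2)\lambda\le\varphi/4$, so $\|x'-F'\|\le\varphi/2$. It remains to check that $x'$ is an Edmonds vector.

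We have $Y(\partial(v))=1$, and hence $x'(\partial(v))=1$. By admissibility, the negative part $Y^-$ of $Y$ satisfies $\Ex Y^-(e)\le3/k$ on every edge. With \eqref{eq:slack}, this gives $x'\ge0$. For an odd set $S$, the integer $Y(\partial(S))=|S|-2Y(E(S))$ is odd. So $Y$ is nonzero on some edge of $\partial(S)$, and
\[
Y(\partial(S))+2Y^-(\partial(S))=\sum_{e\in\partial(S)}|Y(e)|\ge1 .
\]
Hence $y(\partial(S))\ge1-6|\partial(S)|/k$. As $\lambda\gamma=6/k$, it follows from \eqref{eq:slack} that $x'(\partial(S))\ge1$ for every odd subset $S$ of a component with $|S|>1$.
\end{proof}

Start with $x_0:=\tau$ and $F_0:=\emptyset$, and apply Statement~\ref{sta:halve} repeatedly. We obtain $x_t$ and $F_t$ with $\|x_t-F_t\|\le2^{-t}$ and $\|F_{t+1}-F_t\|\le3\cdot2^{-t}$. The sets $F_t$ converge in norm to a measurable set $F$, and so do the vectors $x_t$. Thus $F(\partial(v))=1$ for almost every $v$.
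\end{proof}

\section{Proof of the Main Theorem}\label{sec:pf}

\begin{proof}
We use induction on the odd number $r$. A $1$-weighting is a perfect matching, so let $r\ge3$. Let $c:=\frac12\,24^{1-r}$. It suffices to prove the following assertion.

\begin{quote}
$(*)$ A hyperfinite graphing with a measurable $r$-weighting has a measurable $r$-weighting whose edges of weight $r$ cover a set of measure at least $c$.
\end{quote}

Indeed, the edges of weight $r$ form a matching, and no other edge of positive weight meets their ends. Deleting these ends leaves a hyperfinite graphing with a measurable $r$-weighting, unless it leaves a null set. After $t$ repetitions the uncovered vertices have measure at most $(1-c)^t$. So the union of all these matchings is a measurable perfect matching.

We now prove $(*)$. The measurable $r$-weightings form a complete metric space under $\|\cdot\|$, and the function $w\mapsto\|w^2\|$ is continuous and bounded on it. By Ekeland's variational principle \cite{Eke74}, there is a measurable $r$-weighting $w$ such that
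\begin{equation}\label{eq:ekeland}
\|(w')^2\|-\|w^2\|<\|w'-w\|\quad\text{for every measurable $r$-weighting $w'\ne w$.}
\end{equation}
Delete the edges of weight zero, and call the remaining graphing $G$. Let $M$ be a random perfect matching of $G$ with expectation $w/r$ (Corollary~\ref{cor:random}).

\begin{pro}\label{pro:rigid}
In almost every component, for each tight set $S$ and each $e\in\partial(S)$, the set $M\cap E(S)$ is almost surely constant on the event $e\in M$.
\end{pro}
\begin{proof}
Otherwise, by Proposition~\ref{pro:basic}\ref{b:colour}, the assertion fails for all members of a measurable family of pairwise disjoint tight sets whose union has positive measure. Let $S$ be one of them. Independently for each $e\in\partial(S)$, let $M_e$ have the law of $M\cap E(S)$ conditioned on $e\in M$. On $E(S)$, put
\[
w':=\sum_{e\in\partial(S)}w(e)\,M_e .
\]
The events $e\in M$, for $e\in\partial(S)$, partition the probability space and have probabilities $w(e)/r$. So $\Ex w'=w$ on $E(S)$. Also, $w'$ is not constant, because it is a sum of independent terms that are not all constant. Hence some outcome has $w'\ne w$ and $\sum_{E(S)}w\,(w'-w)\ge0$. Fix such an outcome. Since $w'-w$ is integral,
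\[
\sum_{E(S)}\bigl((w')^2-w^2\bigr)\ \ge\ \sum_{E(S)}(w'-w)^2\ \ge\ \sum_{E(S)}|w'-w|\ >\ 0 .
\]
Do this in every set $S$ of the family, and let $w':=w$ elsewhere. Then $w'/r$ is the expectation of a random perfect matching: in each $S$, replace $M\cap E(S)$ by the fixed matching $M_e$, where $e$ is the edge of $M$ in $\partial(S)$. Thus $w'$ is a measurable $r$-weighting. Averaging the displayed inequality contradicts \eqref{eq:ekeland}.
\end{proof}

Split the family of all tight sets into countably many subfamilies as in Proposition~\ref{pro:basic}\ref{b:colour}. Go through these in order, and keep each set that is nested with or disjoint from every set kept earlier. This yields a measurable, maximal laminar family $\cL$ of tight sets. It contains all singletons.

\begin{pro}\label{pro:dichotomy}
In almost every component, either each vertex lies in a maximal member of $\cL$, or each finite set of vertices is contained in a member of $\cL$.
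\end{pro}
\begin{proof}
If a vertex lies in no maximal member, then the members that contain it form an infinite chain. Let $U$ be the union of the chain. Any two sets $U$ obtained in this way are equal or disjoint. Any finite subset of $\partial(U)$ is contained in the cut of a member of the chain, so $|\partial(U)|\le r$. If $\partial(U)$ is nonempty, the ends of its edges in $U$ form a nonempty finite subset of $U$. By Proposition~\ref{pro:basic}\ref{b:select}, this happens only on a null set. So $U$ is a whole component.
\end{proof}

We may prove $(*)$ separately on each of finitely many measurable unions of components. Wherever we find a measurable perfect matching $F$, the weighting $rF$ satisfies $(*)$. On the finite components we choose a perfect matching in the support of the law of $M$. Two cases remain for the infinite components.

\begin{cas}
Each vertex lies in a maximal member of $\cL$.
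\end{cas}

The maximal members partition $V$. Contract each of them to one of its vertices, chosen measurably. With the normalized measure on the chosen vertices, this gives a hyperfinite graphing $G'$ with infinite components. An odd set of $G'$ comes from an odd set of $G$, so $w$ induces a positive $r$-weighting of $G'$. A tight set of $G'$ with more than one vertex would give a tight set of $G$ that could be added to $\cL$. Hence Lemma~\ref{lem:strict} applies, and $G'$ has a measurable perfect matching $F'$.

Let $S$ be a contracted set and let $e$ be the edge of $F'$ in $\partial(S)$. With positive probability, $e$ is the only edge of $M$ in $\partial(S)$. So $E(S)$ contains a matching that covers precisely the vertices of $S$ other than the end of $e$. Adding one such matching for each $S$, we extend $F'$ to a measurable perfect matching of $G$.

\begin{cas}
Each finite subset of a component is contained in a member of $\cL$.
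\end{cas}

Let $C$ be a component and let $S\in\cL$ lie in $C$. By Proposition~\ref{pro:rigid}, the restriction of $M$ to the edges that meet $S$ is determined by its edge in $\partial(S)$. So this restriction takes at most $r$ values, and their probabilities are multiples of $1/r$. Let $S$ run through a chain that exhausts $C$. The number of values is nondecreasing, and hence eventually constant. Thus the law of $M$ on $C$ is supported on at most $r$ perfect matchings, whose probabilities are multiples of $1/r$. For all large $S$ in the chain, these matchings have distinct edges in $\partial(S)$.

Let $\Phi(C)$ consist of those matchings whose probability is an odd multiple of $1/r$. As $r$ is odd, $m:=|\Phi(C)|$ is odd. We treat each value of $m$ separately. If $m<r$, then the sum of the members of $\Phi(C)$ is a measurable $m$-weighting, and the induction hypothesis gives a measurable perfect matching.

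Suppose finally that $m=r$. Keep only those members $S$ of $\cL$ for which the $r$ matchings have distinct edges in $\partial(S)$. Together with $\Phi$, they form an $r$-system. Let $V_1$ and $V_2$ be as in Lemma~\ref{lem:merge}. On $V_1$, the sum of the chosen matchings is a measurable $m'$-weighting for some odd $m'<r$, and the induction hypothesis applies again. On $V_2$, the lemma gives precisely the weighting required by $(*)$.

This establishes $(*)$, and with it the Main Theorem.
\end{proof}

\end{document}
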